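\documentclass[3p]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\hin}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\begin{frontmatter}
\title{The complex phase map and Type I singularities of the mean curvature flow in a hyperk\"ahler $4$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
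First, we prove that each component of the set omitted by the complex phase map of a nonflat complete proper self-shrinker in $\R^4$ is a convex subset of an open hemisphere. Hence omitting a connected set forces flatness exactly when the set meets every great circle. Second, we show that properness cannot be removed: every ball contains complete self-shrinkers with almost constant phase. Finally, in every complete hyperk\"ahler $4$-manifold, confining the initial phase to a connected open set excludes Type I singularities of the mean curvature flow if and only if the set lies in a hemisphere. In particular, omitting a half great circle does not exclude them, contrary to a statement of Qiu and Sun. We give a sharp criterion on the phase near the singular time which does.
\end{abstract}

\begin{keyword}
complex phase map\sep self-shrinker\sep rigidity\sep mean curvature flow\sep singularity
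\MSC[2020] 53E10, 53C24, 53C26
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $\Sigma$ be a closed surface and $M$ a complete Riemannian manifold. A family of immersions $F:\Sigma\times[0,T)\to M$, with images $\Sigma_t$, moves by the mean curvature flow (MCF) if
\[
\frac{\partial F}{\partial t}=\bH,
\]
where $\bH$ is the mean curvature vector. The flow has a \emph{Type I singularity} if its maximal time $T$ is finite and the second fundamental form satisfies $\sup\,(T-t)\abs{\bB}^2<\infty$. By the monotonicity formula of Huisken \cite{Hui}, such singularities are modelled on \emph{self-shrinkers}, the immersions $X$ into Euclidean space with $\bH=-\frac12X^{\bot}$. All surfaces below are connected and oriented.

In higher codimension, several geometric conditions are known to exclude Type I singularities. Chen--Li \cite{CL} and Wang \cite{Wan} did this for symplectic surfaces in K\"ahler--Einstein surfaces, and Neves \cite{Nev} for Lagrangians of zero Maslov class. Related rigidity theorems for self-shrinkers were obtained by Arezzo--Sun \cite{AS} in the symplectic case, and by Ding--Xin--Yang \cite{DXY} under restrictions on the Gauss map.

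\vspace{2ex}

We are concerned with the case where $M$ is a hyperk\"ahler $4$-manifold. Each tangent plane of a surface is then a complex line for exactly one member of the $2$-sphere of parallel complex structures. This defines the \emph{complex phase map} $J:\Sigma\to\Sph^2$ of Leung--Wan \cite{LW}. The surface is symplectic if $J(\Sigma)$ lies in an open hemisphere, and Lagrangian if $J(\Sigma)$ lies in a great circle.

Using the geometry of the complement of a half equator found by Jost--Xin--Yang \cite{JXY}, Qiu and Sun \cite[Theorem 1.2]{QS} proved that a complete proper self-shrinker in $\R^4$ is a plane if $J$ omits a closed half great circle. We determine all connected sets with this property.

\begin{theorem}\label{thm:rigid}
Let $X:\Sigma\to\R^4$ be a complete proper self-shrinker which is not a plane. Then every connected component of $\Sph^2\setminus J(\Sigma)$ is a geodesically convex subset of an open hemisphere.

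Consequently, for a connected set $E\subset\Sph^2$ the following are equivalent:
\begin{enumerate}
\item[(a)] every complete proper self-shrinker in $\R^4$ with $J(\Sigma)\cap E=\emptyset$ is a plane;
\item[(b)] $E$ meets every great circle.
\end{enumerate}
\end{theorem}

The set $E$ need not be closed, and $J(\Sigma)$ may accumulate on it. For harmonic maps from closed manifolds, Assimos--Jost \cite{AJ1} observed that the half equator can be replaced by a curve joining two antipodal points. Condition (b) is weaker than that. It holds, for instance, for three quarter circles leaving the north pole at equal angles, a set with no antipodal pair.

It is natural to ask whether completeness alone is enough, at least for symplectic self-shrinkers. The answer is no, however small the image of $J$ is.

\begin{theorem}\label{thm:nonproper}
For any $X_0\in\R^4$, $J_0\in\Sph^2$ and $\delta>0$, there is a complete immersed self-shrinker $X:\D\to\R^4$, defined on the open unit disc, with $\abs{X-X_0}<\delta$ and $\abs{J-J_0}<\delta$.
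\end{theorem}

This is an analogue of the complete bounded complex curves of Jones \cite{Jon} and minimal surfaces of Nadirashvili \cite{Nad}. We use Nadirashvili's idea of pushing the boundary orthogonally to the position vector, in the oscillatory form of Alarc\'on--Forstneri\v c \cite{AF}. Forstneri\v c \cite{For} applied such deformations in the complex twistor spaces of self-dual Einstein manifolds. The almost complex structure that arises here is the non-integrable one of Eells--Salamon \cite{ES}, so each step needs a nonlinear correction.

We now turn to the flow. It is stated in \cite[Theorem 1.3]{QS} that there is no Type I singularity if the phase of the \emph{initial} surface omits a closed half great circle. That statement is false in every $M$. In fact the hemisphere in the theorem of Chen--Li and Wang cannot be enlarged at all.

\begin{theorem}\label{thm:sharp}
Let $M$ be a complete hyperk\"ahler $4$-manifold and let $U\subset\Sph^2$ be connected and open. The following are equivalent:
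\begin{enumerate}
\item[(a)] no MCF in $M$ starting from a closed surface with $J(\Sigma_0)\subset U$ has a Type I singularity;
\item[(b)] $U$ is contained in an open hemisphere.
\end{enumerate}
\end{theorem}

The new implication is (a)$\Rightarrow$(b). The step of \cite{QS} that fails is the assertion that $J(\Sigma_t)$ stays in a fixed compact subset of the complement of the half circle; see the explicit Example \ref{eg:torus}. If that is assumed instead, the conclusion of \cite{QS} holds, as a special case of our last theorem.

\begin{theorem}\label{thm:late}
Suppose that the MCF of a closed surface in a complete hyperk\"ahler $4$-manifold has a Type I singularity at $T$, and let $\varepsilon>0$. Then for all $t$ close to $T$, every connected subset of $\Sph^2\setminus J(\Sigma_t)$ lies in a closed geodesic disc of radius $\pi/2+\varepsilon$.

In particular, there is no Type I singularity at $T$ if, along some sequence $t_k\to T$, the phase omits a fixed connected set which lies in no closed hemisphere.
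\end{theorem}

By Example \ref{eg:torus}, ``closed hemisphere'' cannot be replaced by ``open hemisphere'' here. We do not decide whether (b) implies (a) in Theorem \ref{thm:rigid} when $E$ is disconnected. For general harmonic maps it does not \cite{AJ2}.

\vspace{2ex}

Section 2 collects notation and the results we quote. Theorem \ref{thm:rigid} is proved in Section 3 and Theorem \ref{thm:nonproper} in Section 4. In Section 5 we prove Theorems \ref{thm:late} and \ref{thm:sharp}, and give the explicit example.

\section{Preliminaries}

Let $J_1,J_2,J_3=J_1J_2$ be the parallel complex structures of $M$. For $v\in\R^3$ put $\hat v=\sum v_\alpha J_\alpha$. The phase is the unit vector $J$ with $\hat Je_1=e_2$ for an oriented orthonormal tangent frame $e_1,e_2$. For $e\in\Sph^2$ we write
\[
S_e=\{x\in\Sph^2:\hin xe>0\},\qquad \Gamma_e=\partial S_e,\qquad \lambda_e=\hin Je .
\]
Along the MCF we have $(\partial_t-\Delta)\lambda_e=\abs{dJ}^2\lambda_e$ by \cite{LW}. On a self-shrinker this becomes (see \cite[Theorem 5.2]{QS})
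\begin{equation}\label{eq:jacobi}
\mathcal L\lambda_e+\abs{dJ}^2\lambda_e=0,\qquad \mathcal L=\Delta-\tfrac12\hin{X^\top}{\nabla\,\cdot\,}.
\end{equation}
The operator $\mathcal L$ is symmetric for $dm=e^{-\abs X^2/4}d\mu$. A complete proper self-shrinker has Euclidean area growth \cite{CZ}. Hence $\int(1+\abs X^2)\,dm<\infty$, and there are compactly supported cutoff functions $\eta_R\nearrow1$ with $\int\abs{\nabla\eta_R}^2dm\to0$.

We identify $\R^4$ with the quaternions $\mathbb H$ and $\R^3$ with $\operatorname{Im}\mathbb H$, so that $\hat v$ is left multiplication by $v$. In an oriented conformal coordinate $\zeta=x+iy$ we have $X_y=JX_x$. Differentiating gives $X_{xx}+X_{yy}=(J_y+JJ_x)X_x$, that is,
\begin{equation}\label{eq:H}
\bH\,\overline{X_x}=J_y+JJ_x .
\end{equation}
If $\gamma$ is a curve in $\R^3$ with unit tangent $\bT$, the product $\R\times\gamma$ has phase $\bT$. It moves by the MCF when $\gamma$ moves by the curve shortening flow $\gamma_t=\gamma_{ss}$. We say that $\gamma$ \emph{shrinks to a round point} if, for some point $p$, the curves $(\gamma(\cdot,t)-p)/\sqrt{2(T-t)}$ converge smoothly to a unit circle of multiplicity one as $t\to T$.

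\begin{theorem}[Q. Sun \cite{Sun}]\label{thm:sun}
A smooth closed immersed curve in $\R^3$ which projects injectively onto a convex plane curve shrinks to a round point.
\end{theorem}

We need this only for curves close to a round circle; for those see also \cite{Lit}.

The \emph{Gaussian ratio} of a surface at the centre $p$ and scale $r$ is $(4\pi r^2)^{-1}\int e^{-\abs{X-p}^2/4r^2}d\mu$, and the \emph{entropy} is the supremum of these ratios. The round cylinder has entropy $\Theta_1=\sqrt{2\pi/e}<2$. For flows in $M$ we embed a compact part of $M$ isometrically in a Euclidean space. This adds a bounded force to the flow, which disappears under blow-up, and the monotonicity formula and White's local regularity theorem apply \cite{Whi}.

\begin{theorem}\label{thm:quoted}\leavevmode
\begin{enumerate}
\item[(i)] \textup{(Colding--Minicozzi \cite{CM})} There is $R$ such that a complete self-shrinker in $\R^4$ of finite entropy is a round cylinder, provided that in $B_R$ it is a graph of $C^{2,\alpha}$ norm at most $1/R$ over a rotation of $\Sph^1(\sqrt2)\times\R$.
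\item[(ii)] \textup{(Colding--Minicozzi \cite{CM})} An ancient MCF of surfaces in $\R^4$ with bounded entropy, one of whose tangent flows at $-\infty$ is a round cylinder, lies in an affine $\R^3$.
\item[(iii)] \textup{(Choi--Haslhofer--Hershkovits \cite{CHH})} An ancient smooth properly embedded MCF in $\R^3$ with entropy at most $\Theta_1$ is a plane, a round sphere, a round cylinder, a bowl soliton or an ancient oval.
\end{enumerate}
\end{theorem}

\section{Every component of the omitted set is convex}

We say that $W\subset\Sph^2$ \emph{spans} $S_e$ if there is a finite set $A\subset W\cap\Gamma_e$ with two properties:
\begin{itemize}
\item $A$ is not contained in a closed half of $\Gamma_e$;
\item any two points of $A$ are joined by a path in $W$ which lies in $S_e$ except for its endpoints.
\end{itemize}

\begin{lem}\label{lem:span}
\textup{(i)} Two sets which span the same hemisphere intersect.

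\textup{(ii)} A connected open set $U$ which lies in no open hemisphere spans some hemisphere.
\end{lem}

\begin{proof}
(i) Let $A,A'$ be the two finite sets. We may assume that they are disjoint. The components of $\Gamma_e\setminus A$ have length less than $\pi$, so $A'$ meets two of them. Hence some pair in $A$ separates some pair in $A'$ on $\Gamma_e$. The two corresponding paths in the closed disc $\overline{S_e}$ must cross.

(ii) Being open, $U$ lies in no closed hemisphere, so its convex hull in $\R^3$ contains $0$. Choose a path $c:[0,1]\to U$ whose convex hull contains $0$, and let $s>0$ be the first parameter for which the convex hull of $c([0,s])$ contains $0$. For $s'<s$ the set $c([0,s'])$ lies in an open hemisphere. Passing to the limit, $c([0,s])\subset\overline{S_e}$ for some $e$. Therefore $0$ is a convex combination of a finite set $A_0\subset c([0,s])\cap\Gamma_e$.

Around each $a\in A_0$ take a small disc contained in $U$, and in it two points of $\Gamma_e$, one on each side of $a$. Let $A$ be the set of these points. If $\hin{\cdot}{e'}\le0$ on $A$ for some $e'\in\Gamma_e$, then $\hin{\cdot}{e'}<0$ on $A_0$, which is impossible. For small $\eta>0$ the path $(c+\eta e)/\abs{c+\eta e}$, restricted to $[0,s]$, lies in $U\cap S_e$ and enters each of the discs. This gives the required paths.
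\end{proof}

In the next three lemmas $\Sigma$ is a complete proper self-shrinker. Suppose that $J(\Sigma)$ lies in no great circle. By \eqref{eq:jacobi} and unique continuation, no $\lambda_e$ vanishes on an open set. The strong maximum principle then shows that
\begin{equation}\label{eq:sign}
\lambda_e\text{ takes both signs in every neighbourhood of each of its zeros.}
\end{equation}

\begin{lem}\label{lem:nodal}
Suppose that $J(\Sigma)$ lies in no great circle, and let $e\in\Sph^2$. Then $\{\lambda_e>0\}$ is nonempty. For each component $\Omega$ of this set and each $e'\in\Gamma_e$, there is a point of $\partial\Omega$ where $\lambda_{e'}>0$.
\end{lem}

\begin{proof}
Suppose that $\lambda_{e'}\le0$ on $\partial\Omega$, which may be empty. Put $v=\lambda_e$ and $w=\lambda_{e'}+kv$, with $k$ so large that $\Omega'=\Omega\cap\{w>0\}$ is nonempty. Then $w=0$ on $\partial\Omega'$. Let $z=w$ on $\Omega'$ and $z=0$ elsewhere. This function is bounded and locally Lipschitz.

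Write $q=\abs{dJ}^2$ and $\eta=\eta_R$, and let $\varepsilon>0$. Test the equation \eqref{eq:jacobi} for $w$ with $\eta^2z$, and the equation for $v$ with $\eta^2z^2/(v+\varepsilon)$. With all integrals over $\Omega'$, we get
\[
\int\abs{\nabla(\eta z)}^2dm=\int\left(q\eta^2+\abs{\nabla\eta}^2\right)z^2dm,\qquad
\int\hin{\nabla v}{\nabla\frac{\eta^2z^2}{v+\varepsilon}}dm=\int \frac{q\eta^2z^2v}{v+\varepsilon}\,dm .
\]
Subtracting gives
\[
\int(v+\varepsilon)^2\abs{\nabla\frac{\eta z}{v+\varepsilon}}^2dm=\int\frac{\varepsilon}{v+\varepsilon}\,q\eta^2z^2\,dm+\int z^2\abs{\nabla\eta}^2dm .
\]
Let $\varepsilon\to0$ and then $R\to\infty$. By Fatou's lemma, $w/v$ is locally constant on $\Omega'$. So a nontrivial linear combination of $\lambda_e$ and $\lambda_{e'}$ vanishes on an open set, a contradiction.

Finally, if $\lambda_e\le0$ everywhere, then $\lambda_{-e}>0$ everywhere by \eqref{eq:sign}. This contradicts what we have just proved, applied to $-e$ and $\Omega=\Sigma$.
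\end{proof}

\begin{lem}\label{lem:stable}
Suppose that $J(\Sigma)$ lies in no great circle. There are a compact set $K\subset\Sigma$ and $\delta>0$ such that, for every continuous $J':K\to\Sph^2$ with $\abs{J'-J}<\delta$, each connected subset of $\Sph^2\setminus J'(K)$ lies in an open hemisphere.
\end{lem}

\begin{proof}
The components of $\Sph^2\setminus J'(K)$ are open. By Lemma \ref{lem:span} it is therefore enough to arrange that $J'(K)$ spans every hemisphere.

Fix $e$ and a component $\Omega$ of $\{\lambda_e>0\}$. By Lemma \ref{lem:nodal} and compactness, there are $x_1,\dots,x_n\in\partial\Omega$ and $r>0$ such that $\max_j\lambda_{e'}(x_j)\ge4r$ for all $e'\in\Gamma_e$. Let $O_j$ be a connected open neighbourhood of $x_j$ on which $\abs{J-J(x_j)}<r$. Fix $o\in\Omega$. Let $c_j$ be a path which runs inside $\Omega$ from $o$ to a point of $O_j$, and then inside $O_j$ to a point where $\lambda_e<0$. It exists by \eqref{eq:sign}.

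Let $f$ be close to $e$, and let $J'$ be uniformly close to $J$ on $K_e=\bigcup c_j$. Then $\hin{J'}f$ is positive on the first part of $c_j$ and negative at its end. So its first zero $y_j$ lies in $O_j$. The points $J'(y_j)\in\Gamma_f$ are within $2r$ of the $J(x_j)$, and hence lie in no closed half of $\Gamma_f$. Thus $J'(K_e)$ spans $S_f$. Finitely many such neighbourhoods of points $e$ cover $\Sph^2$. Take for $K$ the union of the corresponding sets $K_e$.
\end{proof}

The remaining case is the known rigidity of self-shrinkers of zero Maslov class (cf. \cite{Nev}).

\begin{lem}\label{lem:circle}
If $J(\Sigma)\subset\Gamma_e$ and $\Sigma$ is not a plane, then $J$ has nonzero degree on some loop. In particular $J(\Sigma)=\Gamma_e$.
\end{lem}

\begin{proof}
Otherwise $J=(\cos\theta,\sin\theta,0)$ in suitable coordinates, for a function $\theta$ on $\Sigma$. By \eqref{eq:jacobi}, $\mathcal L\theta=0$. By \eqref{eq:H}, $\abs{\nabla\theta}=\abs\bH\le\abs X/2$, which lies in $L^2(dm)$. Hence
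\[
\int\frac{\eta_R\abs{\nabla\theta}^2}{1+\theta^2}\,dm=-\int\arctan\theta\,\hin{\nabla\theta}{\nabla\eta_R}dm\to0 .
\]
So $\bH=0$ and $X^\bot=0$. Differentiating $X^\bot=0$ gives $\bB(X,\cdot)=0$. Since $\bB$ is trace free, $\bB=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
If $J(\Sigma)$ lies in a great circle, Lemma \ref{lem:circle} shows that the omitted set consists of two open hemispheres. Assume that it does not, and let $E$ be a component of $\Sph^2\setminus J(\Sigma)$. By Lemma \ref{lem:stable}, $E\subset S_f$ for some $f$.

Let $a\ne b$ be points of $E$, and let $\Gamma_e$ be the great circle through them. Suppose that $J(x)$ lies on the short arc $ab$ for some $x\in\Sigma$. Choose a connected neighbourhood $O$ of $x$ which $J$ maps into a small disc meeting $\Gamma_e$ only in the interior of that arc. By \eqref{eq:sign} there are $y^\pm\in O$ with $\pm\lambda_e(y^\pm)>0$. Let $\Omega^\pm$ be the component of $\{\pm\lambda_e>0\}$ containing $y^\pm$. The projection of $-f$ to $e^\bot$ is nonzero because $\hin af>0$. Applying Lemma \ref{lem:nodal} in this direction, we find $z^\pm\in\Omega^\pm$ with $\lambda_f(z^\pm)<0$.

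Join $z^-$ to $y^-$ in $\Omega^-$, then $y^-$ to $y^+$ in $O$, and then $y^+$ to $z^+$ in $\Omega^+$. Close up the image of this path under $J$ by a path in $S_{-f}$. The resulting loop avoids $E$. Only the part coming from $O$ meets the arc $ab$, and its intersection number with the arc is $\pm1$. So the loop separates $a$ from $b$, contradicting the connectedness of $E$. Hence the arc $ab$ is omitted by $J$, and so it lies in $E$.

A set contained in an open hemisphere misses a great circle, so (b) implies (a). Conversely, suppose that $E$ misses $\Gamma_e$. Let $\gamma$ be the circle of radius $\sqrt2$ about the origin in $e^\bot$. Then $\R\times\gamma$ is a proper self-shrinker with $J(\Sigma)=\Gamma_e$, and (a) fails.
\end{proof}

\section{Nonproper self-shrinkers}

For $J\in\Sph^2$, the map $\Pi_J(q)=\frac12(q+JqJ)$ is the orthogonal projection of $\mathbb H$ onto $\{1,J\}^\bot=T_J\Sph^2$. Right multiplication by $\overline{X_x}$ is conformal and takes the tangent plane of a surface to the span of $1$ and $J$. Hence $X^\bot\overline{X_x}=\Pi_J(X\overline{X_x})$. On the tangent space of $\mathbb H\times\Sph^2$ at $(X,J)$ define
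\[
\cJ(V,W)=\left(JV,\;-JW-\tfrac12\Pi_J(X\overline V)\right).
\]
Since $\Pi_J(qJ)=\Pi_J(q)J=-J\Pi_J(q)$, we have $\cJ^2=-1$. By \eqref{eq:H}, if $u=(X,J)$ satisfies $u_y=\cJ(u)u_x$ and $X_x\neq0$, then $X$ is a conformally immersed self-shrinker with phase $J$.

Near $(X_0,J_0)$ we use coordinates $u=(X-X_0,g)\in\R^4\times\R^2$, where $g$ is a chart of $\Sph^2$ centred at $J_0$. Identify $\R^6$ with $\mathbb C^3$ by $i=\cJ(0)$, and put $Q=\cJ-i$. A \emph{solution} is a $C^1$ map $u$ with
\[
\cF(u):=u_y-\cJ(u)u_x=-2i\,\bar\partial u-Q(u)u_x=0 .
\]
Solutions are smooth, and they remain solutions under holomorphic changes of variable. In this section $C$ depends only on $X_0$, $J_0$ and the chart.

Let $\D_r=\{\abs\zeta<r\}$ and $\rho(\zeta)=1-\abs\zeta^2$. For a function $f$ on $\D$ and $z\in\D$, put $f^z(\omega)=f(z+\rho(z)\omega/4)$ for $\abs\omega\le1$. Then $\frac12\rho(z)\le\rho^z\le\frac32\rho(z)$. Define
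\[
\norm f_{k,\beta}=\sup_{z\in\D}\rho(z)^\beta\norm{f^z}_{C^{k,3/4}(\overline\D)} .
\]
Since $Q(0)=0$, the interior $L^p$ and Schauder estimates show that every solution on $\D$ with $\sup\abs u$ small satisfies
\begin{equation}\label{eq:interior}
\norm u_{1,0}\le C\sup\abs u .
\end{equation}
For compactly supported $f$ we use the weighted Cauchy transform
\[
Pf(z)=\frac1\pi\int_\D\frac{f(\omega)}{z-\omega}\,\frac{1-\abs\omega^2}{1-\bar\omega z}\,dA(\omega),\qquad\bar\partial Pf=f .
\]
The substitution $\omega=(z-\tau)/(1-\bar z\tau)$ gives
\[
\int_\D\frac{\rho(\omega)^{-1/2}\,dA(\omega)}{\abs{z-\omega}\abs{1-\bar\omega z}}=\rho(z)^{-1/2}\int_\D\frac{\rho(\tau)^{-1/2}\,dA(\tau)}{\abs\tau\abs{1-\bar z\tau}}\le C\rho(z)^{-1/2},
\]
because the angular mean of $\abs{1-\bar z\tau}^{-1}$ is at most $C\log(2/\rho(\tau))$. Together with the interior Schauder estimate, this yields
\begin{equation}\label{eq:P}
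\norm{Pf}_{1,1/2}\le C\norm f_{0,3/2}.
\end{equation}
Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$, and put $\chi_\sigma=\chi(\rho/\sigma)$. Then $\norm{\chi_\sigma}_{0,0}\le C$.

\begin{lem}\label{lem:solve}
For each $\theta\in(0,1)$ there is $\delta_0>0$ with the following property. Let $0<\sigma\le\frac12$ and $\norm w_{1,0}\le\delta_0$. To each $h$ with $\norm h_{1,1/2}\le\frac12\delta_0\sqrt\sigma$ one can assign $\xi(h)$, with $\xi(0)=0$, such that
\[
\cF(w+\xi(h))=\cF(w)-2i\,\bar\partial h\ \text{ on }\{\rho>\sigma\},\qquad
\norm{\xi(h)-h-\xi(h')+h'}_{1,1/2}\le\theta\norm{h-h'}_{1,1/2}.
\]
\end{lem}

\begin{proof}
On the ball $\norm\xi_{1,1/2}\le\delta_0\sqrt\sigma$ define
\[
\mathcal K\xi=\tfrac i2P\left(\chi_\sigma\left[Q(w+\xi)(w+\xi)_x-Q(w)w_x\right]\right).
\]
If $\chi_\sigma^z\not\equiv0$, then $\rho(z)\ge\sigma/3$, and so $\norm{\xi^z}_{C^{1,3/4}}\le2\delta_0$. Since $Q(0)=0$, it follows from \eqref{eq:P} that $\mathcal K$ has Lipschitz constant at most $C\delta_0$. Choose $\delta_0$ so that $C\delta_0\le\theta/2$. As $\mathcal K0=0$, the equation $\xi=h+\mathcal K\xi$ has a unique solution in the ball, and it satisfies the stated estimate. Applying $\bar\partial$ gives the identity.
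\end{proof}

For $a\in\R^4$ let $h_a(\zeta)=\zeta\cdot(a,0)$. Fix $\theta$ so that $8\theta\norm{h_a}_{1,1/2}\le\abs a$ for all $a$, and fix the corresponding $\delta_0$. By \eqref{eq:interior}, we can choose $\delta_1\in(0,1)$ so that solutions on $\D$ with $\sup\abs u<\delta_1$ satisfy $\norm u_{1,0}\le\delta_0/2$.

\begin{lem}\label{lem:branch}
Let $u$ be a solution on $\D$ with $\sup\abs u<\delta_1$, and let $r<1$. Then $u$ is a limit in $C^1(\overline{\D}_r)$ of solutions, defined near $\overline\D_r$, with $X_x\ne0$ on $\overline\D_r$.
\end{lem}

\begin{proof}
Fix $\sigma\le\frac12$. For small $a$, the map $u+\xi(h_a)$ given by Lemma \ref{lem:solve} with $w=u$ is a solution on $\{\rho>\sigma\}$. It tends to $u$ in $C^1_{\rm loc}$ as $a\to0$. Let $G(\zeta,a)$ be the $\R^4$-component of its $x$-derivative. For $\abs\zeta,\abs{\zeta'}\le\frac14$, the choice of $\theta$ gives
\[
\abs{G(\zeta,a)-G(\zeta,a')}\ge\tfrac12\abs{a-a'},\qquad\abs{G(\zeta,a)-G(\zeta',a)}\le C\abs{\zeta-\zeta'}^{3/4}.
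\]
So the parameters $a$ for which $G(\cdot,a)$ has a zero in $\overline\D_{1/4}$ form a $\frac34$-H\"older image of a planar set. They have Hausdorff dimension at most $\frac83<4$. Thus arbitrarily small $a$ remove all zeros from $\overline\D_{1/4}$.

Now fix $r'\in(r,1)$ and cover $\overline\D_r$ by closed discs of radius $(r'-r)/4$ with centres $\zeta_1,\dots,\zeta_m\in\overline\D_r$. Choose $1=r_0>\dots>r_m=r'$. At the $j$-th step, apply the preceding argument after composing with a biholomorphism $\D\to\D_{r_{j-1}}$ which sends $0$ to $\zeta_j$. By the Schwarz lemma, the image of $\overline\D_{1/4}$ contains the $j$-th disc. Take $\sigma$ so small that the new solution is defined near $\overline\D_{r_j}$. Take $a$ so small that the bound $\delta_1$ and the nonvanishing on the earlier discs persist.
\end{proof}

Call $u$ \emph{admissible} if it is a solution near $\overline\D$ with $X_x\ne0$ on $\overline\D$. Let $\ell(u)$ be the distance from $0$ to $\partial\D$ in the metric induced by $X$. Suprema below are taken over $\overline\D$.

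\begin{lem}\label{lem:step}
There are $\varepsilon_0,C_1>0$ with the following property. Let $u$ be admissible with $\sup\abs u\le\delta_1/2$, and let $0<\varepsilon\le\varepsilon_0$ and $r<1$. Then there is an admissible $u'$, arbitrarily close to $u$ in $C^1(\overline\D_r)$, with
\[
\sup\abs{u'}^2\le\sup\abs u^2+C_1\varepsilon^2,\qquad\ell(u')\ge\ell(u)+\varepsilon/30 .
\]
\end{lem}

\begin{proof}
Increase $r$ so that the distance from $0$ to $\partial\D_r$ exceeds $\ell(u)-\varepsilon/100$. Consider the linear maps
\[
L(\zeta):\R^4\to\R^2,\qquad a\mapsto\big(\hin{u}{(a,0)},\hin u{\cJ(u)(a,0)}\big).
\]
The $2\times4$ matrices of rank less than $2$ have codimension $3$. So, after adding a constant matrix of norm at most $\varepsilon$, $L$ has rank $2$ on all of $\overline\D$. Its kernel is then a trivial plane bundle. Let $a(\zeta)$ be a smooth unit section of it, and put $v=(a,0)$. For a large integer $N$ define
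\[
b=\operatorname{Re}(\zeta^N)\,v+\operatorname{Im}(\zeta^N)\,\cJ(u)v,\qquad w=u+\varepsilon b .
\]
Then $\abs b\le C$ and $\abs{\hin ub}\le2\varepsilon$.

We write $C_u$ for constants that may depend on $u$, $a$ and $\varepsilon$, but not on $N$. We use repeatedly that $(N\rho)^j\abs\zeta^{N-2}\le C$ for $0\le j\le3$. It gives $\norm b_{1,0}\le C+C_u/N$, so $\norm w_{1,0}\le\delta_0$ if $\varepsilon_0$ is small and $N$ is large. Next,
\[
\cF(w)=\varepsilon\left(b_y-\cJ(u)b_x\right)-\left(\cJ(u+\varepsilon b)-\cJ(u)\right)(u_x+\varepsilon b_x).
\]
In the first bracket, the terms in which $\zeta^N$ is differentiated cancel by the Cauchy--Riemann equations. Therefore
\[
\abs{\nabla^j\cF(w)}\le\left(C\varepsilon^2N^{j+1}+C_uN^j\right)\abs\zeta^{N-2},\qquad j=0,1 .
\]
Hence $\norm{\cF(w)}_{0,3/2}\le C\varepsilon^2N^{-1/2}$ for large $N$. Apply Lemma \ref{lem:solve} with $\sigma=1/N$ and $h=\frac1{2i}P(\chi_\sigma\cF(w))$. This is allowed by \eqref{eq:P} if $\varepsilon_0$ is small. We obtain a solution $\tilde u=u+\varepsilon b+\xi$ on $\{\rho>1/N\}$, where
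\[
\abs\xi+\rho\abs{\nabla\xi}\le C\varepsilon^2(N\rho)^{-1/2}.
\]
In particular $\tilde u\to u$ in $C^1_{\rm loc}(\D)$ as $N\to\infty$. On $\{\rho>1/N\}$ we have $\abs{\tilde u}^2\le\abs u^2+C\varepsilon^2$, and so $\sup_{\{\rho>1/N\}}\abs{\tilde u}<\delta_1$.

The annulus $2/N\le\rho\le3/N$ has width at least $1/(2N)$, and on it $\abs\zeta^{N-1}\ge\frac15$ for large $N$. The $\R^4$-components of $v$ and $\cJ(u)v$ are the orthonormal vectors $a$ and $Ja$. So on this annulus
\[
\lvert\tilde X_x\rvert\ge\varepsilon N/5-C\varepsilon^2N-C_u>\varepsilon N/10 .
\]
Every path across the annulus therefore has length at least $\varepsilon/20$. Fix $N$ large. Use Lemma \ref{lem:branch} to perturb $\tilde u$ to a solution with $X_x\ne0$ on the closed disc $\{\rho\ge2/N\}$, keeping these estimates. Rescale that disc to $\overline\D$. The result $u'$ satisfies $\ell(u')\ge\ell(u)-\varepsilon/100+\varepsilon/20-o(1)$ as $N\to\infty$, which proves the lemma.
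\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonproper}]
Applying Lemma \ref{lem:branch} to $u\equiv0$ and rescaling, we get an admissible $u_1$ with $\sup\abs{u_1}$ as small as we like. Construct $u_{k+1}$ from $u_k$ by Lemma \ref{lem:step} with $\varepsilon=\varepsilon_*/k$. If $u_1$ and $\varepsilon_*$ are small enough, all $u_k$ stay in any prescribed ball about $0$, since $\sum k^{-2}<\infty$. On the other hand $\ell(u_k)\to\infty$.

During the construction choose $r_k\nearrow1$ so that the $X_k$-distance from $0$ to $\partial\D_{r_k}$ is at least $\ell(u_k)-1$, and require
\[
\norm{u_{k+1}-u_k}_{C^1(\overline\D_{r_k})}\le2^{-k-1}\min\Big\{1,\ \min_{j\le k}\min_{\overline\D}\abs{(X_j)_x}\Big\}.
\]
Then $u_k$ converges in $C^1_{\rm loc}(\D)$ to a solution $u=(X,J)$, with $\abs{X_x}\ge\frac12\abs{(X_k)_x}$ on $\overline\D_{r_k}$. So $X$ is an immersed self-shrinker. The distance from $0$ to $\partial\D_{r_k}$ is at least $\frac12(\ell(u_k)-1)$, which tends to infinity. Thus $X$ is complete.
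\end{proof}

\section{Existence and nonexistence of Type I singularities of the MCF}

We begin with a standard fact about Type I blow-ups. We include the argument because our surfaces are only immersed.

\begin{lem}\label{lem:blowup}
If the flow has a Type I singularity at $T$, there is $p\in\Sigma$ with the following property. For every sequence $t_k\to T$, a subsequence of the pointed surfaces $(\Sigma_{t_k},p)$, with lengths divided by $\sqrt{T-t_k}$, converges smoothly to a complete proper self-shrinker in $\R^4$ which is not a plane.
\end{lem}

\begin{proof}
Since $\abs\bH\le C(T-t)^{-1/2}$, the maps $F(\cdot,t)$ converge uniformly to a continuous map $F_T$, and $F(p,t)$ is within $C\sqrt{T-t}$ of $F_T(p)$. Rescale about $(F_T(p),T)$, so that $t_k$ becomes $-1$. The Type I bound and the monotonicity formula \cite{Hui} give subsequential smooth convergence to a complete connected self-shrinker. It has Euclidean area growth and bounded curvature, so it is proper.

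Suppose that some such limit at $p$ is a plane. For large $R$ and $k$, the sheet $D\subset\Sigma$ through $p$ is, at time $-1$, an almost flat disc with boundary on $\partial B_R$. Points move by at most $C$ in the remaining time. So $F|_D$ is a proper flow in $B_{R-C}$ up to time $0$. By the localized monotonicity formula, its Gaussian ratios near the origin are close to $1$. White's theorem \cite{Whi} then bounds $\abs\bB$ on a neighbourhood of $p$ up to time $T$. If this happened for every $p\in\Sigma$, the flow would extend past $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:late}]
Suppose that $t_k\to T$ and that $J(\Sigma_{t_k})$ omits a connected set $E_k$ which lies in no closed disc of radius $\pi/2+\varepsilon$. We may assume $\varepsilon<\pi/2$. Let $\Sigma_\infty$ be a limit given by Lemma \ref{lem:blowup}. The $J_\alpha$ are parallel, so the phase maps converge locally uniformly to that of $\Sigma_\infty$.

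If $J(\Sigma_\infty)$ lies in no great circle, Lemma \ref{lem:stable} places $E_k$ in an open hemisphere for large $k$. This is a contradiction.

Otherwise, by Lemma \ref{lem:circle}, $J(\Sigma_{t_k})$ contains a loop which stays within $\varepsilon$ of a great circle $\Gamma_e$ and has nonzero winding number about the axis of $e$. This loop separates the two open discs of radius $\pi/2-\varepsilon$ about $\pm e$. So $E_k$ misses one of them, again a contradiction.

The last assertion follows because a set lying in no closed hemisphere lies in no closed disc of radius $\pi/2+\varepsilon$ when $\varepsilon$ is small.
\end{proof}

For Theorem \ref{thm:sharp} we first construct a suitable space curve, and then a thin tube with this curve as its cross-section. The curvature estimate in the next proof is an adaptation of that of Ecker--Huisken \cite{EH}.

\begin{lem}\label{lem:curve}
Let $U\subset\Sph^2$ be a connected open set which lies in no open hemisphere. Then some smooth closed curve $\gamma\subset\R^3$ has $\bT\subset U$ and shrinks to a round point.
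\end{lem}

\begin{proof}
By Lemma \ref{lem:span} we may assume that $U$ spans $S_{e_3}$, where $e_3=(0,0,1)$. List the points of the set $A$ as $a_1,\dots,a_n$ in counterclockwise order. Some combination of them with positive coefficients vanishes. So there is a convex polygon in the plane $x_3=0$ with edge directions $a_1,\dots,a_n$. Place the origin in its interior, and let $\gamma_0$ be its arclength parametrization. Choose smooth paths $\beta_j$ from $a_j$ to $a_{j+1}$, constant near their ends, with images in $U\cap(S_{e_3}\cup\{a_j,a_{j+1}\})$.

Put $V(x)=e_3\times x+\Lambda e_3$. Along the $j$-th closed edge, $\hin{a_j}V$ is the distance from the origin to the line of that edge. So it is at least $4c$ for some $c>0$ independent of $\Lambda$. Let $p_j$ be the vertex between the edges $j$ and $j+1$. For large $\Lambda$ we have $\hin{\beta_j}{V(p_j)}\ge3c$ along all of $\beta_j$. Indeed, near the ends this follows by continuity from $\hin{\beta_j}{e_3}\ge0$, and elsewhere $\hin{\beta_j}{e_3}$ has a positive lower bound.

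Let $v_\eta$ equal $\gamma_0'$, except that on an interval of length $\eta$ about each $p_j$ it runs through $\beta_j$. Its mean $\bar v_\eta$ is $O(\eta)$. Define the smooth closed curve
\[
\gamma_\eta(s)=\gamma_0(0)+\int_0^s(v_\eta-\bar v_\eta).
\]
As $\eta\to0$, $\gamma_\eta\to\gamma_0$ uniformly, the lengths stay bounded, and $\bT=v_\eta+O(\eta)$. So for small $\eta$ we have $\bT\subset U$ and $w:=\hin\bT{V(\gamma_\eta)}\ge2c$.

Let $\gamma_\eta$ move by the curve shortening flow, with curvature $\kappa$. The constants below do not depend on $\eta$. We have $(\partial_t-\partial_s^2)\bT=\kappa^2\bT$, and $V$ is affine. Hence, while $w>0$,
\[
(\partial_t-\partial_s^2)w=\kappa^2w-2\hin{\bT_s}{e_3\times\bT}\ge\kappa^2w-2\kappa\ge-1/w .
\]
Thus $\min w^2\ge4c^2-2t$, and $c\le w\le C$ for $t\le c^2$. The function $\psi=w-c/2\ge c/2$ satisfies
\[
(\partial_t-\partial_s^2)\psi\ge\kappa^2\psi+\frac c4\kappa^2-\frac4c .
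\]
Where $\kappa>0$ we also have $(\partial_t-\partial_s^2)\kappa\le\kappa^3$. So at a spatial maximum of $q=\kappa/\psi$,
\[
\partial_tq\le-\frac{c^2}8q^3+\frac8{c^2}q .
\]
It follows that $\kappa^2\le C/t$ for $t\le c^2$. Hence the flows exist on $[0,c^2]$, all derivatives of their curvatures are uniformly bounded at positive times \cite{Alt}, and points move by at most $C\sqrt t$.

Fix $t_1>0$ so small that $C\sqrt{t_1}$ is less than half the distance from the origin to $\gamma_0$. After reparametrization, a subsequence of $\gamma_\eta(\cdot,t_1)$ converges smoothly to a closed curve $\gamma_*$. This curve lies in the plane $x_3=0$, because $\max\abs{x_3}$ does not increase under the flow. It winds once about the origin, and its polar angle is strictly increasing since $w\ge c$. So $\gamma_*$ is embedded.

By Grayson \cite{Gra} and Gage--Hamilton \cite{GH}, the flow of $\gamma_*$ is, at some later time, as close as we like to a round circle after scaling. By continuous dependence, the same is true for $\gamma_\eta$ with small $\eta$ in the subsequence. Theorem \ref{thm:sun} now applies.
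\end{proof}

Let $c$ be an embedded closed curve in $M$, parametrized by arclength. For a closed curve $\gamma\subset\R^3$ parametrized by arclength, define the torus
\begin{equation}\label{eq:tube}
X_\varepsilon(\theta,s)=\exp_{c(\theta)}\left(\varepsilon\,\widehat{\gamma(s)}\,c'(\theta)\right).
\end{equation}
We have $\partial_\theta X_\varepsilon=c'+O(\varepsilon)$ and $\varepsilon^{-1}\partial_sX_\varepsilon=\widehat{\bT}c'+O(\varepsilon)$. So $X_\varepsilon$ is an immersion for small $\varepsilon$, and its phase is $\bT(s)+O(\varepsilon)$.

\begin{lem}\label{lem:tube}
If $\gamma$ shrinks to a round point, then the MCF of $X_\varepsilon$ has a Type I singularity for all small $\varepsilon$.
\end{lem}

\begin{proof}
Where $\bH\neq0$, put $r=1/\abs\bH$ and
\[
\cN=r\min_{\abs\tau=1}\abs{\bB-\tau\otimes\tau\otimes\bH}+r^2\abs{\nabla\bB}+r^3\abs{\nabla^2\bB},
\]
where $\tau$ is a tangent covector. This quantity is scale invariant. In $\R^4$ it vanishes identically only on round cylinders, and it is at least $1/\sqrt2$ at an umbilic point. We have $\partial_t\abs\bH^2=2\hin\bH{\Delta^\bot\bH}+2\abs{\hin\bH\bB}^2+O(\abs{\mathrm{Rm}}\abs\bH^2)$. Hence, if $\eta\in(0,\frac12)$ is small, $\cN\le\eta$, and $r^2\abs{\mathrm{Rm}}$ is small, then
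\begin{equation}\label{eq:neck}
-3\le\partial_tr^2\le-1,\qquad\abs{\nabla r}\le1 .
\end{equation}

\emph{Step 1: choice of $\eta$.} We claim that the following holds for small $\eta$. A complete proper self-shrinker with entropy at most $\Theta_1$, with $r\ge1$ and $\cN\le\eta$ everywhere, and with a point in $\overline B_2$ where $r\le2$, is a round cylinder.

Indeed, a sequence of such self-shrinkers with $\eta\to0$ subconverges smoothly. Each component of the limit has Gaussian ratio at least $1$ at the origin and scale $1$, and $\Theta_1<2$. So the limit is connected and has multiplicity one. It has $\cN=0$, so it is a round cylinder. The claim follows from Theorem \ref{thm:quoted}(i). Fix such an $\eta$.

\emph{Step 2: normalization.} Suppose that the lemma fails along a sequence $\varepsilon_k\to0$. With lengths divided by $\varepsilon_k$, the tori converge smoothly to $\R\times\gamma$ about every sequence of base points. By the short time curvature estimates and the uniqueness of complete flows with bounded curvature \cite{CY}, their flows converge to $\R\times\gamma(\cdot,t)$ on compact subintervals of its interval of existence. Since $c$ is embedded, the area of these surfaces in large balls grows at most linearly. So their Gaussian ratios at bounded scales converge as well.

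Now $\gamma$ shrinks to a round point. Passing to a diagonal subsequence, shifting time and rescaling, we obtain maximal flows $\Sigma^k_t$, $0\le t<T_k$, without Type I singularity, such that:
\begin{itemize}
\item the ambient spaces converge to $\R^4$, and $\Sigma_0^k$ converges smoothly to the unit cylinder, about every sequence of base points;
\item the Gaussian ratios of $\Sigma^k_0$ at scales at most $2$ are at most $\Theta_1+o(1)$.
\end{itemize}
As before, $\Sigma^k_t$ converges to the shrinking cylinder on compact subintervals of $[0,\frac12)$.

If $\cN<\eta$ on all of $[0,T_k)$, then \eqref{eq:neck} gives $T_k<\infty$ and $r^2\ge T_k-t$. This is a Type I singularity. So there are a first time $t_k$ and a point $x_k$ at which $\cN=\eta$. By the convergence to the shrinking cylinder, $\liminf t_k\ge\frac12$. As $r$ is decreasing, $r_k:=r(x_k,t_k)\to0$. Also $t_k\le2$ by \eqref{eq:neck}.

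\emph{Step 3: blow-up.} Rescale by $1/r_k$ about $(x_k,t_k)$. By \eqref{eq:neck}, the rescaled flows satisfy
\[
r^2\ge\abs t,\qquad 1+\abs t\le r^2(x_k,t)\le1+3\abs t,\qquad\abs{\nabla r}\le1\qquad(t\le0).
\]
They subconverge smoothly, for $t<0$, to a complete connected ancient flow $\Sigma^\infty_t$ in $\R^4$ with $\bH\ne0$ and $\cN\le\eta$. By the monotonicity formula its entropy is at most $\Theta_1<2$, so it is properly embedded. The base point stays within $2\sqrt{\abs t}$ of the origin.

Since $r^2\ge\abs t$, every tangent flow at $-\infty$ is smooth. As in Step 1 it is connected and of multiplicity one, and its slice at time $-1$ satisfies the hypotheses of Step 1. So it is a round cylinder. By Theorem \ref{thm:quoted}(ii) and (iii), $\Sigma_t^\infty$ is a plane, a sphere, a cylinder, a bowl or an oval. All of these except the cylinder have umbilic points, which are excluded. Hence $\Sigma^\infty_t$ is a round cylinder, and $r^2=1-2t$ on it.

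Finally, $\partial_tr^2\ge-3$ shows that $r^2\ge\frac12$ up to time $0$ on compact sets about $x_k$, for large $k$. By interior estimates the convergence is smooth there up to time $0$. So $\cN(x_k,t_k)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose that $J(\Sigma_0)\subset U\subset S_e$. By the maximum principle, $\lambda_e\ge\min_{\Sigma_0}\lambda_e>0$ for all time. So $J$ omits a fixed disc of radius greater than $\pi/2$, and Theorem \ref{thm:late} gives (a). This recovers the result of \cite{CL,Wan,LW}.

If (b) fails, take $\gamma$ from Lemma \ref{lem:curve}. For small $\varepsilon$ the torus \eqref{eq:tube} has phase in $U$. By Lemma \ref{lem:tube}, its flow has a Type I singularity.
\end{proof}

The following example disproves \cite[Theorem 1.3]{QS} directly, without Lemmas \ref{lem:curve} and \ref{lem:tube}. It also shows that Theorem \ref{thm:late} is sharp.

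\begin{eg}\label{eg:torus}
For small $a>0$, let $\gamma(\theta)=(\cos\theta,\sin\theta,a\sin2\theta)$, and consider $\Sigma_0=\Sph^1\times\gamma$ in the flat torus $\mathbb H/\mathbb Z^4$. By Theorem \ref{thm:sun}, $\gamma$ shrinks to a round point, so the flow of $\Sigma_0$ has a Type I singularity. The phase $\bT=(T_1,T_2,T_3)$ is a positive multiple of $(-\sin\theta,\cos\theta,2a\cos2\theta)$. Thus $T_2=0$ only at $\theta=\pm\pi/2$, where $T_3<0$. Hence $J(\Sigma_0)$ omits the closed half great circle
\[
E=\{x\in\Sph^2:x_2=0,\ x_3\ge0\}.
\]

In fact $E$ is omitted for all $t<T$. The flow preserves the symmetries
\[
\gamma(-\theta)=\operatorname{diag}(1,-1,-1)\gamma(\theta),\qquad\gamma(\pi-\theta)=\operatorname{diag}(-1,1,-1)\gamma(\theta).
\]
So $T_2$ vanishes at $\theta=\pm\pi/2$, and $x_3$ vanishes at $\theta=0$ and $\theta=\pi/2$. Since $(\partial_t-\partial_s^2)T_2=\kappa^2T_2$, the strong maximum principle shows that $T_2$ has no other zeros. Since $(\partial_t-\partial_s^2)x_3=0$, we have $x_3>0$ on $(0,\pi/2)$. The Hopf lemma gives $T_3=\partial_sx_3<0$ at $\theta=\pi/2$, and by symmetry at $\theta=-\pi/2$.

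As $t\to T$, the image $J(\Sigma_t)$ converges to a great circle. It therefore leaves every compact subset of $\Sph^2\setminus E$, although it never meets $E$.
\end{eg}

\end{document}
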